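\documentclass[11pt,prd,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\renewcommand{\thesection}{\arabic{section}}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\z}{\zeta}
\newcommand{\ep}{\epsilon}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\MSb}{\overline{\rm MS}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large\bf\boldmath Calculating the 5-loop $\beta$-function coefficient\\ for an arbitrary vector-like fermion content}\\[10mm]
{\bf Abstract}
\end{center}

Most extensions of the Standard Model contain fermions in several representations of the same gauge group. For such models the gauge $\beta$-function is known to four loops, while the existing 5-loop results require all fermions to be in one representation. We obtain the complete 5-loop $\MSb$ coefficient for any simple gauge group, or $U(1)$, with any collection of Dirac and Majorana fermions. Exactly three numbers are missing from the single-representation result. We calculate them analytically from the published Adler function, the exact 2-loop photon self-energy and the conformal three-point function of currents, without evaluating a new 5-loop diagram. As examples we give the 5-loop coefficients of QED with arbitrary charges and of QCD with a gluino.

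\section{Introduction}

The dependence of a gauge coupling on the energy scale is governed by its renormalization group equation (RGE). With $a=g^2/(16\pi^2)$ and $d=4-2\ep$ dimensions, the $\MSb$ equation reads
\be\label{RGE}
\frac{d\ln a}{d\ln\mu^2}=-\ep+B,\qquad B=-\sum_{n\ge0}\beta_n\,a^{n+1},
\ee
where $\beta_n$ is the $(n+1)$-loop coefficient. The loop integrals in $\beta_n$ are the same for every model, and the particle content enters only through group invariants. One generic formula therefore serves for many models. Ref.~\cite{Roy} works through this at one and two loops, starting from the formulae of Ref.~\cite{MV}. Its examples include vector-like particles in triplet, sextet and octet representations.

Generic formulae are now available at three \cite{PGJ,PT} and four loops \cite{BP,DHT}, and the 4-loop Standard Model coefficients have recently been recomputed \cite{BKV}. The 5-loop coefficient is known for QED \cite{BCKR}, for QCD \cite{BCK} and for a simple group with fermions in \emph{one} representation \cite{HRUVV,LMMS}. QED has also reached six loops, for fermions of \emph{equal} charge \cite{LLYZ}. With several representations or charges, the highest complete order in the literature is, to our knowledge, four loops \cite{Zoller,BP,DHT}. In this note we supply the fifth.

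Let us fix the group invariants. For a representation $r$ of the group $G$, the Dynkin index $T_r$, the quadratic Casimir invariant $C_r$ and the symmetrized quartic trace are defined by
\be
{\rm Tr}_r[T^aT^b]=T_r\delta^{ab},\qquad T^aT^a=C_r,\qquad d_r^{abcd}={\rm Tr}_r[T^{(a}T^bT^cT^{d)}].
\ee
The symmetrization has unit weight. The adjoint representation has label $A$ and dimension $d(G)$.

The two works closest to ours are the 4-loop $\beta$-function of Zoller \cite{Zoller} and the $\mathcal O(\alpha_s^4)$ Adler function of Chetyrkin \cite{Chet}, both for several representations. The second is an essential input here. It does not give the $\beta$-function by itself, because its external legs are photons and because it mixes an anomalous dimension with finite parts. Recovering a result for several representations from the colour factors of a known one is an idea used at three loops in Ref.~\cite{CCS}.

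In section \ref{sec:VL} we state the 5-loop coefficient and reduce it to three unknown numbers. The parts of these numbers seen by an abelian coupling are calculated in section \ref{sec:ab}, and the remaining non-abelian part in section \ref{sec:nab}. Section \ref{sec:chk} contains checks and section \ref{sec:ex} two examples.

\section{$\beta$-function coefficients for vector-like fermions}
\label{sec:VL}

The model has a simple gauge group $G$, or $G=U(1)$, and $n_r$ Dirac fermions in each irreducible representation $r$. A Majorana fermion counts as $n_r=\frac12$. There are no scalars. We define
\be
S_k=\sum_r n_rT_rC_r^k,\qquad d_k^{abcd}=\sum_rn_rC_r^k\,d_r^{abcd},\qquad d_{XY}=\frac{d_X^{abcd}d_Y^{abcd}}{d(G)}\quad(X,Y=A,0,1).
\ee
The known coefficients that we shall need are \cite{Zoller}
\begin{align}
\beta_0&=\tfrac{11}{3}C_A-\tfrac43S_0,\qquad \beta_1=\tfrac{34}{3}C_A^2-\tfrac{20}{3}C_AS_0-4S_1,\nonumber\\
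\beta_2&=\tfrac{2857}{54}C_A^3-\tfrac{1415}{27}C_A^2S_0-\tfrac{205}{9}C_AS_1+2S_2+\tfrac{158}{27}C_AS_0^2+\tfrac{44}{9}S_0S_1,\label{low}\\
\beta_3&=\left(\tfrac{17152}{243}+\tfrac{448}{9}\z_3\right)C_AS_0S_1+\left(\tfrac{184}{3}-64\z_3\right)S_1^2-\left(\tfrac{304}{27}+\tfrac{128}{9}\z_3\right)S_0S_2+\dots\nonumber
\end{align}
Our main result is the 5-loop coefficient
\begin{align}
\beta_4={}&C_A^5\left(\tfrac{8296235}{3888}-\tfrac{1630}{81}\z_3+\tfrac{121}{6}\z_4-\tfrac{1045}{9}\z_5\right)\nonumber\\
&+C_A^4S_0\left(-\tfrac{5048959}{972}+\tfrac{10505}{81}\z_3-\tfrac{583}{3}\z_4+1230\z_5\right)\nonumber\\
&+C_A^3S_1\left(\tfrac{8141995}{1944}+146\z_3+\tfrac{902}{3}\z_4-\tfrac{8720}{3}\z_5\right)\nonumber\\
&+C_A^2S_2\left(-\tfrac{548732}{81}-\tfrac{50581}{27}\z_3-\tfrac{484}{3}\z_4+\tfrac{12820}{3}\z_5\right)\nonumber\\
&+C_AS_3\left(3717+\tfrac{5696}{3}\z_3-\tfrac{7480}{3}\z_5\right)-S_4\left(\tfrac{4157}{6}+128\z_3\right)\nonumber\\
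&+C_A^3S_0^2\left(\tfrac{843067}{486}+\tfrac{18446}{27}\z_3-\tfrac{104}{3}\z_4-\tfrac{2200}{3}\z_5\right)\nonumber\\
&+C_A^2S_0S_1\left(\tfrac{5701}{162}+\tfrac{26452}{27}\z_3-\tfrac{944}{3}\z_4+\tfrac{1600}{3}\z_5\right)\nonumber\\
&+\boxed{C_AS_0S_2\left(\tfrac{82379}{81}-\tfrac{11636}{27}\z_3+\tfrac{352}{3}\z_4-\tfrac{3440}{3}\z_5\right)}\nonumber\\
&+\boxed{C_AS_1^2\left(\tfrac{119489}{162}-\tfrac{1888}{3}\z_3+264\z_4-320\z_5\right)}\nonumber\\
&+\boxed{S_0S_3\left(-356-\tfrac{1024}{3}\z_3+\tfrac{2720}{3}\z_5\right)}+\boxed{S_1S_2\left(-\tfrac{1814}{9}-\tfrac{1120}{3}\z_3+640\z_5\right)}\nonumber\\
&+C_A^2S_0^3\left(-\tfrac{2077}{27}-\tfrac{9736}{81}\z_3+\tfrac{112}{3}\z_4+\tfrac{320}{9}\z_5\right)+C_AS_0^2S_1\left(-\tfrac{736}{81}-\tfrac{5680}{27}\z_3+\tfrac{224}{3}\z_4\right)\nonumber\\
&+\boxed{S_0^2S_2\left(-\tfrac{356}{81}+\tfrac{704}{27}\z_3-\tfrac{64}{3}\z_4\right)}+\boxed{S_0S_1^2\left(-\tfrac{9566}{81}+256\z_3-96\z_4\right)}\nonumber\\
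&+C_AS_0^4\left(\tfrac{916}{243}-\tfrac{640}{81}\z_3\right)-S_0^3S_1\left(\tfrac{856}{243}+\tfrac{128}{27}\z_3\right)\nonumber\\
&+d_{AA}C_A\left(-\tfrac{514}{3}+\tfrac{18716}{3}\z_3-968\z_4-\tfrac{15400}{3}\z_5\right)\nonumber\\
&+d_{AA}S_0\left(\tfrac{904}{9}-\tfrac{20752}{9}\z_3+352\z_4+\tfrac{4000}{9}\z_5\right)\nonumber\\
&+d_{0A}C_A\left(\tfrac{11312}{9}-\tfrac{127736}{9}\z_3+2288\z_4+\tfrac{67520}{9}\z_5\right)\nonumber\\
&+d_{0A}S_0\left(-\tfrac{3680}{9}+\tfrac{40160}{9}\z_3-832\z_4-\tfrac{1280}{9}\z_5\right)+d_{1A}\left(-320+\tfrac{1280}{3}\z_3+\tfrac{6400}{3}\z_5\right)\nonumber\\
&+d_{00}C_A\left(-\tfrac{7184}{3}+\tfrac{40336}{9}\z_3-704\z_4+\tfrac{2240}{9}\z_5\right)+d_{01}\left(\tfrac{4160}{3}+\tfrac{5120}{3}\z_3-\tfrac{12800}{3}\z_5\right)\nonumber\\
&+d_{00}S_0\left(\tfrac{3520}{9}-\tfrac{2624}{3}\z_3+256\z_4+\tfrac{1280}{3}\z_5\right).\label{main}
\end{align}
The six boxed terms are new. The numbers in the other twenty terms are those of Eq.~(3.5) of Ref.~\cite{HRUVV}. We now derive Eq.~(\ref{main}).

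\subsection{Colour factors at five loops}
\label{sec:col}

It is useful to allow a product group $\prod_iG_i$ with couplings $a_i$ and no kinetic mixing. In the background field method \cite{Abbott}, $B_i$ follows from the one-particle irreducible (1PI) self-energy of the $i$-th gauge field. For a list of numbers $X=(X_j)$ and a function $Y$ of the representation, we write
\be
\cC_X=\sum_ja_jX_jC_{r,j},\qquad \cC=\sum_ja_jC_{r,j},\qquad \langle Y\rangle_i=a_i\sum_rn_rT_{r,i}\,Y(r).
\ee
Here $T_{r,i}$ includes the multiplicity due to the other factors. We also use the abbreviations
\be
A_i=a_iC_{A,i},\quad N=\langle1\rangle,\quad P=\langle\cC\rangle,\quad P_2=\langle\cC^2\rangle,\quad K[X]=\langle\cC_X\rangle .
\ee
Products of these lists are taken entry by entry.

Joining the external legs of a 5-loop diagram gives a colour graph with ten trivalent vertices. We reduce it as in Ref.~\cite{RSV}. The reduction uses only the commutation relations and the Jacobi identity, so its numerical coefficients do not depend on the model. Symmetrized traces of odd rank cancel between the two orientations of each fermion loop. With at most ten vertices, two kinds of terms remain:
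\begin{itemize}
\item \emph{Quartic terms}, in which two symmetrized traces are joined by four gauge lines. At five loops they carry one further quadratic invariant.
\item \emph{Tree terms}, built from $A$ and nested brackets $\langle\cdots\rangle$, with one bracket for each fermion loop. We write $c(Y)$ for the model-independent coefficient of the tree term $Y$ in $B$.
\end{itemize}

For a simple group the quartic terms are the eight shown in Eq.~(\ref{main}). The tree terms are the monomials of degree five in $C_A$ and the $S_k$, where $S_k$ has degree $k+1$. Now take a single representation, so that $S_k=n_fT_FC_F^k$. All these colour factors stay distinct except for three pairs. Hence Ref.~\cite{HRUVV} fixes every unboxed term of Eq.~(\ref{main}), as well as the three sums in Table \ref{tab:pairs}.

\begin{table}[h]
\begin{tabular}{|c|c|c|}
\hline
Pair & Single representation & Sum of the two coefficients in $\beta_4$\\ \hline\hline
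$S_1S_2,\ S_0S_3$ & $C_F^3T_F^2n_f^2$ & $-\frac{5018}{9}-\frac{2144}{3}\z_3+\frac{4640}{3}\z_5$\\ \hline
$S_0S_1^2,\ S_0^2S_2$ & $C_F^2T_F^3n_f^3$ & $-\frac{9922}{81}+\frac{7616}{27}\z_3-\frac{352}{3}\z_4$\\ \hline
$C_AS_1^2,\ C_AS_0S_2$ & $C_AC_F^2T_F^2n_f^2$ & $\frac{31583}{18}-\frac{28628}{27}\z_3+\frac{1144}{3}\z_4-\frac{4400}{3}\z_5$\\ \hline
\end{tabular}
\caption{Colour factors which a single representation cannot separate.\label{tab:pairs}}
\end{table}

It remains to find the coefficients $X_1$, $X_2$, $X_3$ of $S_1S_2$, $S_0S_1^2$, $C_AS_1^2$ in $-\beta_4$. The tree terms which reduce to these three factors are
\begin{align}
S_1S_2:&\quad K[P_2],\ \ \langle\cC\,\cC_P\rangle,\ \ PP_2;\nonumber\\
S_0S_1^2:&\quad K[NP],\ \ K[K[N]],\ \ NK[P],\ \ PK[N],\ \ NP^2;\label{trees}\\
C_AS_1^2:&\quad K[AP],\ \ K[K[A]],\ \ PK[A],\ \ AK[P],\ \ AP^2.\nonumber
\end{align}
Each of them can be isolated in a model with one gauge factor for each index $i,j,\dots$ and one multiplet for each bracket, charged only under the factors that meet this bracket. In such a model no coupling appears in the term beyond the third power, so quartic terms cannot contribute at the same order.

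Consider a product of $m\ge2$ brackets with no outer factor of $A$. In its model we may take $G_i=U(1)$. A diagram of the required order then consists of $m$ pieces joined by only $m-1$ photon lines, so it is not 1PI. All such products therefore have zero coefficient, here and at lower orders. Thus
\begin{align}
X_1&=c(K[P_2])+c(\langle\cC\,\cC_P\rangle),\qquad X_2=c(K[NP])+c(K[K[N]]),\nonumber\\
X_3&=c(K[AP])+c(K[K[A]])+c(AK[P])+c(AP^2).\label{X}
\end{align}

\subsection{A rule for one momentum integration}
\label{sec:rule}

We shall meet three classes of diagrams that can be written as one integral over the momentum $k$ of a gauge line. In each case the integrand is finite as $\ep\to0$ when expressed in renormalized couplings, and the only divergence comes from $k\to\infty$. The following rule extracts the contribution to $B$. It extends the large-$n_f$ method of Refs.~\cite{PMP,Broadhurst} to insertions with more than one loop.

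At large $k$ the integrand has an operator expansion \cite{Smirnov}. After the angular average, a pole can come only from the scalar operators of dimension four, namely $\bar\psi\gamma^\mu D_\mu\psi$ and products of two field strengths. The first vanishes by the equation of motion. The field strength of an internal photon needs an extra fermion loop to reach the external legs, and this loop is absent from all three classes. Only the square of the external field strength is left. By dimensional analysis, the bare self-energy is therefore, up to finite terms,
\be\label{I}
I=\int_0^\infty dt\,e^{-\ep t}f\big(a_j(t),\ep\big),\qquad t=\ln(k^2/\mu^2).
\ee
Here $f$ is a power series in $\ep$ and in the couplings $a_j(t)$, which run according to Eq.~(\ref{RGE}). The self-energy is normalized so that it adds to the inverse bare coupling.

Let $\cL=\ep-d/dt$. Integration by parts gives $\cL I=f$. Split $I=Z+\varphi$, where $Z$ contains only poles and $\varphi$ is regular. The bare coupling obeys $\mu^{2\ep}/a_{\rm bare}=1/a-Z$, and differentiating this relation gives the contribution
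\be\label{BLZ}
B/a=\cL Z=f-\cL\varphi .
\ee
This is the \emph{only} $\ep$-independent series that differs from $f$ by $\cL$ of a regular series. Indeed, suppose that $\varphi'\neq0$ is regular and starts with terms $\varphi'_m$ of degree $m$ in the couplings. Then $\cL\varphi'$ starts with $(m+1)\ep\varphi'_m$, which depends on $\ep$.

For a monomial $M=\prod_ja_j^{m_j}$ of total degree $m$ we have $\cL M=[(m+1)\ep-\sum_jm_jB_j]M$. So $B/a$ is obtained from $f$ by repeating the replacement
\be\label{rule}
\boxed{\ \ep\,M\ \to\ \frac{M}{m+1}\sum_jm_jB_j\ }
\ee
until no $\ep$ is left at the order of interest.

\section{$\beta$-function coefficients for $U(1)\times G$ (abelian coupling)}
\label{sec:ab}

Let one multiplet, in the representation $F$ of $G$, carry unit charge under an extra $U(1)$. We call it the probe. At lowest order in the $U(1)$ coupling $a_1$, the diagrams with both external photons on the same loop give $B_1=a_1\dim(F)\,\gamma$, where $\gamma=\sum_n\gamma_na^n$. We write $\gamma[Y]$ for the coefficient of the colour factor $Y$, and likewise for other series. Eq.~(\ref{X}) becomes
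\begin{align}
X_1&=\gamma[C_FS_2]+\gamma[C_F^2S_1],\qquad X_2=\gamma[C_FS_0S_1],\nonumber\\
X_3&=\gamma[C_FC_AS_1]+c(AK[P])+c(AP^2).\label{X2}
\end{align}

Let $\sum_np_na^n$ be the renormalized polarization function at $q^2=\mu^2$, and let $\sum_nD_na^n$ be the Adler function. Eq.~(2.10) of Ref.~\cite{BCKR} relates them by
\be\label{Adler}
\gamma_4=\tfrac43D_4-3\beta_0p_3-2\beta_1p_2-\beta_2p_1 .
\ee
From the same reference we take the following terms, in which $T_Fn_f$ can only stand for $S_0$:
\begin{align}
\gamma_1&=4C_F,\qquad\gamma_2=-2C_F^2+\tfrac{133}{9}C_FC_A-\tfrac{44}{9}C_FS_0,\nonumber\\
\gamma[C_FS_0^2]&=-\tfrac{1232}{243},\qquad\gamma[C_FC_AS_0]=-\tfrac{3076}{243}-\tfrac{704}{9}\z_3,\nonumber\\
p_0&=\tfrac{20}{9},\qquad p_1=C_F\left(\tfrac{55}{3}-16\z_3\right),\label{inp}\\
p_2&=C_F^2\left(-\tfrac{286}{9}-\tfrac{296}{3}\z_3+160\z_5\right)+C_FC_A\left(\tfrac{44215}{162}-\tfrac{1816}{9}\z_3-\tfrac{80}{3}\z_5\right)\nonumber\\
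&\quad+C_FS_0\left(-\tfrac{7402}{81}+\tfrac{608}{9}\z_3\right).\nonumber
\end{align}
From Eq.~(19) of Ref.~\cite{Chet} we take
\begin{align}
D[C_FS_2]&=\tfrac{355}{3}+272\z_3-480\z_5,\qquad D[C_F^2S_1]=251+576\z_3-960\z_5,\nonumber\\
D[C_FS_0S_1]&=\tfrac{63250}{27}-2784\z_3+768\z_3^2,\label{Din}\\
D[C_FC_AS_1]&=-\tfrac{375193}{54}+7792\z_3+400\z_5-2112\z_3^2 .\nonumber
\end{align}
Eq.~(\ref{Adler}) also involves the 4-loop finite part $p[C_FS_1]$, which we shall have to determine.

\subsection{Coefficient of $S_1S_2$}

The product $\beta_0p_3$ always contains $C_A$ or $S_0$, so it does not enter here. Therefore
\begin{align}
\gamma[C_FS_2]&=\tfrac43D[C_FS_2]-2p[C_F]=\tfrac{1090}{9}+\tfrac{1184}{3}\z_3-640\z_5,\label{gS2}\\
\gamma[C_F^2S_1]&=\tfrac43D[C_F^2S_1]+8p[C_F^2]=\tfrac{724}{9}-\tfrac{64}{3}\z_3,\label{gS1}\\
X_1&=\boxed{\tfrac{1814}{9}+\tfrac{1120}{3}\z_3-640\z_5}\,.\label{resX1}
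\end{align}

\subsection{Coefficient of $S_0S_1^2$}
\label{sec:chain}

For $\gamma[C_FS_0S_1]$ we may take $G=U(1)$ and keep the first order in $C_F$, which is now the squared $G$-charge of the probe. The probe loop then exchanges one full photon propagator. In Eq.~(\ref{I}) we have
\be\label{fchain}
f=\frac{C_F\,a\,\rho(\ep)}{1+\Pi(a,\ep)},\qquad\rho(\ep)=4+\rho_1\ep+\rho_2\ep^2+\dots
\ee
Here $\rho$ comes from the probe loop, and $\Pi$ is the renormalized self-energy of the exchanged photon at $k^2=\mu^2$. With $u=\frac43aS_0$ and $v=4a^2S_1$, Eqs.~(\ref{low}) and (\ref{inp}) give
\be
B=u+v-\tfrac{11}{12}uv+\dots,\qquad\Pi=\pi_uu+\pi_vv+\pi_{uv}uv+\dots,\qquad\pi_{uv}(0)=-\tfrac{3701}{216}+\tfrac{38}{3}\z_3 .
\ee

We also need $\pi_u$ and $\pi_v$ to order $\ep$. We absorb the factor $(4\pi)^\ep\Gamma(1+\ep)\Gamma^2(1-\ep)/\Gamma(1-2\ep)$ into the coupling. This agrees with the $\MSb$ factor up to $\mathcal O(\ep^2)$, so neither $B$ nor the finite parts at $\ep=0$ change. The exact 1-loop and 2-loop self-energies \cite{Grozin} are then
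\begin{align}
\frac1\ep+\pi_u&=\frac{3(1-\ep)}{\ep(1-2\ep)(3-2\ep)},\nonumber\\
\frac1{2\ep}+\pi_v&=\frac{1-\ep}{\ep^3(3-2\ep)}\left[\frac{(4-4\ep+2\ep^2)\,R}{(2-3\ep)(1-3\ep)}-\frac{2-\ep+2\ep^2}{(1-2\ep)^2}\right],\label{exact}\\
R&=\frac{\Gamma(1+2\ep)\Gamma^2(1-2\ep)}{\Gamma^2(1+\ep)\Gamma(1-\ep)\Gamma(1-3\ep)}=1-6\z_3\ep^3-9\z_4\ep^4+\dots\nonumber
\end{align}
Expanding them,
\be
\pi_u=\tfrac53+\tfrac{28}{9}\ep+\dots,\qquad\pi_v=\tfrac{55}{12}-4\z_3+\left(\tfrac{1711}{72}-\tfrac{38}{3}\z_3-6\z_4\right)\ep+\dots
\ee

Up to terms cubic in $u$ and $v$, the rule (\ref{rule}) gives
\be
\ep a\to\tfrac12aB,\qquad\ep au\to\tfrac23auB,\qquad\ep av\to\tfrac34avB,\qquad\ep^2a\to a\left(\tfrac13u+\tfrac38v\right)B .
\ee
Let $[\cdots]_1$ denote the coefficient of $\ep$. The terms $u$ and $u^2$ of $\gamma/(C_Fa)$ are known from Eq.~(\ref{inp}), and they fix $\rho_1$ and $\rho_2$:
\begin{align}
u:&\quad\tfrac12\rho_1-\tfrac{20}{3}=-\tfrac{11}{3}&&\Rightarrow\quad\rho_1=6,\nonumber\\
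u^2:&\quad\tfrac13\rho_2-\tfrac23[\rho\pi_u]_1+\tfrac{100}{9}=-\tfrac{77}{27}&&\Rightarrow\quad\rho_2=3 .
\end{align}
Here $[\rho\pi_u]_1=\frac{202}{9}$, and similarly $[\rho\pi_v]_1=\frac{1103}{9}-\frac{224}{3}\z_3-24\z_4$. The term $uv=\frac{16}{3}a^3S_0S_1$ now contains no unknown:
\begin{align}
X_2&=\tfrac{16}{3}\Big\{-\tfrac{11}{24}\rho_1+\tfrac{17}{24}\rho_2-\tfrac23[\rho\pi_u]_1-\tfrac34[\rho\pi_v]_1+8\pi_u(0)\pi_v(0)-4\pi_{uv}(0)\Big\}\nonumber\\
&=\tfrac{16}{3}\Big\{-\tfrac{11}{4}+\tfrac{17}{8}-\tfrac{404}{27}-\tfrac{1103}{12}+\tfrac{550}{9}+\tfrac{3701}{54}+\left(56-\tfrac{160}{3}-\tfrac{152}{3}\right)\z_3+18\z_4\Big\}\nonumber\\
&=\boxed{\tfrac{9566}{81}-256\z_3+96\z_4}\,.\label{resX2}
\end{align}

\subsection{Abelian part of the coefficient of $C_AS_1^2$}

The $C_FS_0S_1$ component of Eq.~(\ref{Adler}) is
\be
X_2=\tfrac43D[C_FS_0S_1]+4p[C_FS_1]+8p[C_FS_0]-\tfrac{44}{9}p[C_F].
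\ee
Since $X_2$ is known, this gives the missing finite part,
\be\label{p31}
p[C_FS_1]=-\tfrac{3277}{6}+\tfrac{2128}{3}\z_3+24\z_4-256\z_3^2 .
\ee
The $C_FC_AS_1$ component of Eq.~(\ref{Adler}) then yields
\begin{align}
\gamma[C_FC_AS_1]&=\tfrac43D[C_FC_AS_1]-11p[C_FS_1]+8p[C_FC_A]+\tfrac{205}{9}p[C_F]\nonumber\\
&=\boxed{-\tfrac{106133}{162}+608\z_3-264\z_4+320\z_5}\,.\label{gAS1}
\end{align}

\section{$\beta$-function coefficients for $G\times U(1)'\times U(1)''$ (non-abelian coupling)}
\label{sec:nab}

The terms $AK[P]$ and $AP^2$ vanish for an abelian coupling, so the Adler function does not contain them. We isolate them in the two models of Table \ref{tab:models}, which have couplings $a$, $a'$ and $a''$.

\begin{table}[h]
\begin{tabular}{|c|c|c|c|}
\hline
Model & $\psi$ & $\chi$ & Terms isolated\\ \hline\hline
I & $(F,\,\pm1,\,0)$ & $({\bf1},\,1,\,\pm1)$ & $AK[N],\ AK[P]$\\ \hline
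II & $(F,\,\pm1,\,0)$ & $(F,\,0,\,\pm1)$ & $AN^2,\ ANP,\ AP^2$\\ \hline
\end{tabular}
\caption{Fermion content under $G\times U(1)'\times U(1)''$. Both signs occur equally often.\label{tab:models}}
\end{table}

We shall show that
\begin{align}
c(AK[P])-3c(AK[N])&=-8h,\label{relI}\\
c(AP^2)-3c(ANP)+9c(AN^2)&=12h-8,\qquad h\equiv\tfrac{35}{3}-16\z_3 .\label{relII}
\end{align}
Both relations rest on one observation. A fermion loop with at most one internal photon contributes
\be\label{B0}
B_0=\tfrac43N+4P,\qquad\Pi_0=\tfrac{20}{9}N+\left(\tfrac{55}{3}-16\z_3\right)P+\mathcal O(\ep)
\ee
to the running and to the self-energy. The terms of $f$ that vanish at $\ep=0$ are hard to calculate, but the rule (\ref{rule}) turns them into multiples of $B_0$. Our expressions are polynomials in $N$ and $P$, so we may evaluate them at $N=-3P$. There $B_0=0$ and $\Pi_0=hP$, and only four-dimensional information is needed.

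\subsection{Coefficients up to four loops}

The factor $C_AS_1$ in $\beta_2$ comes from $AP$ and $K[A]$. The factor $C_AS_0S_1$ in $\beta_3$ comes from $ANP$, $AK[N]$ and $K[AN]$. In both cases the last term is contained in $\gamma$. From Eqs.~(\ref{low}) and (\ref{inp}),
\begin{align}
&c(AN)=\tfrac{20}{3},\qquad c(AN^2)=-\tfrac{158}{27},\qquad c(AP)=\tfrac{205}{9}-\tfrac{133}{9}=8,\label{clow}\\
&c(ANP)+c(AK[N])=-\tfrac{17152}{243}-\tfrac{448}{9}\z_3-\gamma[C_FC_AS_0]=-\tfrac{1564}{27}+\tfrac{256}{9}\z_3 .\label{c4}
\end{align}

\subsection{5-loop coefficient of $AK[P]$}
\label{sec:AKP}

In model I we keep one $\psi$ loop, which exchanges one $U(1)'$ photon of momentum $k$, and we work to first order in $A$. The $\chi$ loop sits on this photon. Let $N'$, $P'$, $B_0'$ and $\Pi_0'$ be its contributions to the $U(1)'$ quantities.

The large-$k$ expansion now produces the square of the full gluon field strength, background plus quantum, at zero momentum. Inserting this operator amounts to differentiating with respect to $1/a_{\rm bare}$. The 1-loop background self-energy does not depend on $a_{\rm bare}$, so the matrix element has no correction of order $a$. Hence Eq.~(\ref{I}) applies, and the part of $f$ proportional to $A$ is
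\be
f=n_\psi T_F\,\frac{\sigma(\ep)\,A\,a'}{1+\Pi_0'},\qquad\sigma(0)=c(AP)=8 .
\ee
By the rule (\ref{rule}), the terms with one $\chi$ loop are
\be
c(AK[N])\,N'+c(AK[P])\,P'=\tfrac13[\sigma]_1B_0'-8\Pi_0'\big|_{\ep=0}.
\ee
Setting $N'=-3P'$ gives Eq.~(\ref{relI}).

\subsection{5-loop coefficient of $AP^2$}

In model II we keep the diagrams in which every photon begins and ends on the same fermion loop, with at most one photon per loop. The sum of these loops adds a gauge-invariant functional $\Gamma$ to the Yang--Mills action $S_{\rm YM}/a_{\rm bare}$. It is linear in $N/a$ and $P/a$. Its only pole is proportional to $S_{\rm YM}$, so we can write
\be
S=\frac{S_{\rm YM}}{a_{\rm bare}}+\Gamma=\frac{1+\Pi_0}{a}\,S_{\rm YM}+\Delta S .
\ee
Here $\Delta S$ is finite, and its two-point function vanishes at $k^2=\mu^2$.

A diagram with $m$ vertices from $\Gamma$ and $\ell$ gluon or ghost loops contributes to $B$ at order $a^{m+\ell}$. The terms $AN^2$, $ANP$ and $AP^2$ therefore have $\ell=1$. In background Landau gauge they come from $\frac12{\rm Tr}\ln S''$, since the ghost loop does not involve the fermions. This is again a single momentum integral. Expanding in $\Delta S$, the part of $f$ with colour factor $C_A$ is
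\be
\frac{f}{C_A}=f_0(\ep)+\frac{f_N(\ep)N+f_P(\ep)P}{1+\Pi_0}+\frac{f_2(N,P;\ep)}{(1+\Pi_0)^2}+\dots,
\ee
where $f_2$ is a quadratic form in $N$ and $P$. By Eq.~(\ref{clow}), $f_N(0)=\frac{20}{3}$ and $f_P(0)=8$. The rule (\ref{rule}) gives $\ep N\to\frac12NB_0$ and $\ep P\to\frac13PB_0$. At $N=-3P$ the quadratic terms are therefore
\be\label{almost}
\big[c(AP^2)-3c(ANP)+9c(AN^2)\big]P^2=12hP^2+f_2(-3P,P;0).
\ee

For $\ep=0$ the two-point function of $\Delta S$ is proportional to $B_0\ln(k^2/\mu^2)$, so at $N=-3P$ it vanishes for all $k$. Thus $f_2(-3P,P;0)$ comes from one diagram, in which two three-point vertices of $\Delta S$ are joined by two free propagators. We calculate it in three steps.

\medskip\noindent
\emph{Step 1: the vertex.} The vertex is a three-point function of conserved currents. With one internal photon it is conformally invariant at separated points, because the subdivergences cancel by the Ward identity \cite{BJ,FGJR}. There are exactly two parity-even conformal structures, those of a free Dirac fermion and of a free complex scalar \cite{Schreier,FGJR,OP}. Let them occur with Dynkin indices $\nu_f/a$ and $\nu_s/a$. The Ward identity requires
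\be
\tfrac43\nu_f+\tfrac13\nu_s=\tfrac43N+4P .
\ee

A second condition comes from the coefficient of the current in the product of two currents (see Ref.~\cite{HM} for a related use of these structures). This coefficient, multiplied by the normalization of the two-point function, is linear in $\nu_f$ and $\nu_s$. Its component along the structure function $F_1$ is the unpolarized Bjorken sum rule. The sum rule equals $1$ for free fermions, and $0$ for free scalars, which have $F_1=0$. In QCD it equals $1-2C_F\,\alpha_s/(4\pi)+\dots$ \cite{Bj}. For a multiplet with $P=a'N$ we thus have
\be\label{nus}
\frac{\nu_f}{N+3P}=1-2a'+\mathcal O(a'^2)\qquad\Rightarrow\qquad\nu_f=N+P,\quad\nu_s=8P .
\ee
The result is linear and so holds for the sum of the two multiplets. At $N=-3P$ it gives $\nu_f=-\nu_s/4$.

\medskip\noindent
\emph{Step 2: the soft limit.} We need each vertex only to first order in the external momentum, that is, in a constant field $F_{\mu\nu}$ along a Cartan generator. Let $e$ be the charge of the circulating gluon under this generator, and put
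\be
z=x-y,\qquad w_\mu=F_{\mu\nu}z_\nu,\qquad I_{\mu\nu}=\delta_{\mu\nu}-2z_\mu z_\nu/z^2 .
\ee
We remove the straight Wilson line from the Euclidean correlator $\langle J_\mu(x)J_\nu^\dagger(y)\rangle$ and call the remainder $W_{\mu\nu}/(16\pi^4)$.

To first order in $F$, a scalar of charge $e_1$ has the propagator $1/(4\pi^2z^2)$ times a Wilson line. The covariant derivatives at its two ends become $\pm\partial_\mu+\frac i2e_1w_\mu$. The charges of the two lines in the loop add up to $e$, and Wick contraction gives
\be
W^s_{\mu\nu}=\frac{4I_{\mu\nu}}{z^6}-\frac{ie}{2}\frac{F_{\mu\nu}}{z^4}.
\ee
The term linear in $F$ in the fermion propagator is proportional to $\gamma_{[\alpha}\gamma_\beta\gamma_{\rho]}F_{\alpha\beta}z_\rho/z^2$. Hence
\be
W^f_{\mu\nu}=\frac{16I_{\mu\nu}}{z^6}+ie\,\xi\,\frac{z^2F_{\mu\nu}+z_\mu w_\nu-z_\nu w_\mu}{z^6}
\ee
for some number $\xi$. Current conservation requires $(\partial_\mu+\frac i2ew_\mu)W_{\mu\nu}=0$, which $W^s$ satisfies. For $W^f$ the left side is $ie(8+2\xi)w_\nu/z^6$, so $\xi=-4$. Therefore
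\be
W^s_{\mu\nu}-\tfrac14W^f_{\mu\nu}=ie\,(\tau_{\mu\rho}F_{\nu\rho}-\tau_{\nu\rho}F_{\mu\rho}),\qquad\tau_{\mu\nu}=\frac{z_\mu z_\nu}{z^6}-\frac{\delta_{\mu\nu}}{4z^4}=\frac18\partial_\mu\partial_\nu\frac1{z^2}.
\ee

The Fourier transform of $\tau_{\mu\nu}$ is $-\pi^2k_\mu k_\nu/(2k^2)$ up to a contact term. The only possible contact term in the vertex is a multiple of $F_{\mu\nu}$. It is fixed by transversality, which holds because the two-point function vanishes. With $\cP_{\mu\nu}=\delta_{\mu\nu}-k_\mu k_\nu/k^2$, the transform of $W^s-\frac14W^f$ is then $-\frac{i}{2}\pi^2e\,\cP F\cP$. Multiplying by $-\nu_s/(16\pi^4a)$, we get
\be\label{soft}
\Delta S''=\frac1{g^2}\,\frac{\nu_s}{2}\,ie\,\cP F\cP .
\ee

\medskip\noindent
\emph{Step 3: the loop.} In Feynman gauge the Yang--Mills operator contains the magnetic term $\pm2ieF/g^2$. The loop with two such terms gives the familiar paramagnetic part $-4A$ of the 1-loop coefficient $-\frac{11}{3}A=-4A+\frac13A$ \cite{Nielsen}. Our diagram is the same integral with $2F$ replaced by $\frac12\nu_s\cP F\cP$. The angular average of ${\rm tr}(\cP F\cP F)$ is $\frac12{\rm tr}F^2$. Therefore
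\be
f_2(-3P,P;0)=-4\cdot\left(\frac{\nu_s}{4}\right)^2\cdot\frac12=-8P^2 .
\ee
Inserting this in Eq.~(\ref{almost}) proves Eq.~(\ref{relII}).

\subsection{Coefficient of $C_AS_1^2$}

The sum of Eqs.~(\ref{relI}) and (\ref{relII}) contains the 4-loop coefficients only in the combination (\ref{c4}). Thus
\begin{align}
c(AK[P])+c(AP^2)&=3\left(-\tfrac{1564}{27}+\tfrac{256}{9}\z_3\right)+\tfrac{158}{3}+4h-8\nonumber\\
&=-\tfrac{742}{9}+\tfrac{64}{3}\z_3 .
\end{align}
Adding Eq.~(\ref{gAS1}),
\be\label{resX3}
X_3=\boxed{-\tfrac{119489}{162}+\tfrac{1888}{3}\z_3-264\z_4+320\z_5}\,.
\ee
Eqs.~(\ref{resX1}), (\ref{resX2}) and (\ref{resX3}), together with Table \ref{tab:pairs}, give the six boxed terms. This completes the derivation of Eq.~(\ref{main}).

\section{Checks of the 5-loop coefficients}
\label{sec:chk}

Nothing in this section is needed for the derivation above.

\subsection{Abelian coefficients and $\z_4$ terms}

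Let a bracket $Y$ appear with coefficient $c(Y)$ in $B$ and $p(Y)$ in $\Pi$. If the couplings inside it do not run in four dimensions, Eq.~(\ref{fchain}) gives
\be\label{KY}
c(K[Y])=3c(Y)-4p(Y).
\ee
For $Y=P$ this is $-\frac{184}{3}+64\z_3$, in agreement with the $S_1^2$ term of $\beta_3$. For $Y=P_2$ it is $-6-4p[C_F^2]$, which equals Eq.~(\ref{gS2}). Next, repeat the argument for $AK[P]$ with $\sigma(0)=8$ replaced by $2c(P_2)=-4$. Using the $S_0S_2$ term of $\beta_3$, we find
\be
c(\langle\cC\,\cC_P\rangle)=3\left(\tfrac{304}{27}+\tfrac{128}{9}\z_3\right)+4h=\tfrac{724}{9}-\tfrac{64}{3}\z_3,
\ee
which equals Eq.~(\ref{gS1}). So $X_1$ is reproduced without using Ref.~\cite{Chet}.

The finite part (\ref{p31}) can also be found without that reference. Multiply the photon line of the 2-loop probe diagram by $(\mu^2/k^2)^{s-2\ep}$. At $q^2=\mu^2$ the result is $C_Fa\,[\rho(\ep)/s+H_0+H_1\ep+H_2s+\dots]$, and $p_1$ fixes $H_0=\frac{46}{3}-16\z_3$. Now insert a $j$-loop self-energy $1/(j\ep)+\pi(\ep)$ together with its counterterm. The finite part is
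\be
\frac{\rho_2}{2(j+2)}-\frac{[\rho\pi]_1}{j+2}-\pi(0)H_0-H_2 .
\ee
For $j=1$ this must be $\frac34p[C_FS_0]$, so $H_2=36-24\z_3$. For $j=2$ it is then $-\frac{3277}{24}+\frac{532}{3}\z_3+6\z_4-64\z_3^2$, which is $\frac14p[C_FS_1]$ as required. This tests $X_2$, although both routes use Eq.~(\ref{exact}).

Finally, Ref.~\cite{BC} shows that the $\z_4$ coefficient of $B$ at five loops is $\frac98$ times the product of the 1-loop coefficient and the 4-loop $\z_3$ coefficient. This predicts $(96S_0-264C_A)S_1^2$, in agreement with $X_2$ and $X_3$.

\subsection{Non-abelian coefficients}

Eqs.~(\ref{relI}) and (\ref{relII}) can be tested against the Weyl consistency condition $\nabla\tilde A=\mathcal TB$ \cite{JO,PT}, where $(\nabla\tilde A)_i=a_i\partial_i\tilde A/d(G_i)$. We eliminate $N$ in favour of $b=\frac43N-\frac{11}{3}A$ and write $\tilde c$ for coefficients in this basis. With $\kappa=-\frac{184}{3}+64\z_3$, the relevant terms are
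\begin{align}
B&=b+4P+5Ab+8AP+\tfrac43K[A]-\tfrac{11}{3}K[b]+\kappa K[P]+\dots,\nonumber\\
\mathcal TX&=\big(1+t_1A+t_2b+t_3P+t_5Ab+t_6K[A]+t_7AP\big)X\\
&\quad+t_4K[X]+t_8AK[X]+t_9K[AX]+\dots\nonumber
\end{align}
The terms of $\tilde A$ that matter are $\sum_id(G_i)Y_i$ with $Y=AP$, $bP$, $P^2$, $AK[b]$, $AbP$, $PK[A]$ and $AP^2$. Eliminating their coefficients gives
\begin{align}
&8+4t_1=\tfrac83,\qquad4t_2+t_3=2t_4-\tfrac{22}{3},\qquad4t_3=\kappa+4t_4,\nonumber\\
&\tilde c(AK[b])-\tfrac{11}{3}t_1+t_8=\tfrac43t_2+t_6,\nonumber\\
&\tilde c(AbP)+8t_2+5t_3+4t_5+t_7=3\big[\tilde c(K[Ab])+5t_4+t_9\big],\label{weyl}\\
&c(AK[P])+\kappa t_1+4t_8=\tfrac43t_3+4t_6=2\tilde c(K[K[A]])+\tfrac83t_4,\nonumber\\
&c(AP^2)+8t_3+4t_7=\tfrac32\big[\tilde c(K[AP])+8t_4+4t_9\big].\nonumber
\end{align}
The first, second and fourth lines imply $c(AK[P])=4\tilde c(AK[b])-\frac{280}{3}+128\z_3$. Since $4\tilde c(AK[b])=3c(AK[N])$, this is exactly Eq.~(\ref{relI}).

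To test Eq.~(\ref{relII}) we need more information on $\mathcal T$. For this check only, we assume that for a single coupling the displayed terms of $\mathcal T$ can be read from the normalized spectral function of the $F^2$ correlator. Eqs.~(3.2)--(3.4) of Ref.~\cite{Higgs}, without the $\pi^2$ terms from analytic continuation, then give
\begin{align}
&t_1=-\tfrac43,\qquad t_2=-7,\qquad t_3+t_4=-\tfrac{262}{3}+48\z_3,\qquad t_5=-\tfrac{359}{6}-6\z_3,\nonumber\\
&t_6+t_7+t_8+t_9=-\tfrac{2882}{9}+88\z_3+320\z_5 .
\end{align}
The first line of Eq.~(\ref{weyl}) now has three equations for one unknown, and $t_4=-36+16\z_3$ solves them all. Section \ref{sec:ab} and Eq.~(\ref{KY}) supply
\begin{align}
\tilde c(K[Ab])&=-\tfrac{821}{27}-\tfrac{176}{3}\z_3,\qquad\tilde c(K[K[A]])=-\tfrac{2228}{27}+64\z_3+\tfrac{320}{3}\z_5,\nonumber\\
\tilde c(K[AP])&=-\tfrac{6692}{27}-160\z_3+\tfrac{640}{3}\z_5 .
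\end{align}
The three middle lines of Eq.~(\ref{weyl}) then give
\be
t_7+t_9=-\tfrac{5662}{27}+24\z_3+\tfrac{640}{3}\z_5+\tilde c(AK[b]),\qquad t_7-3t_9=-\tfrac{713}{9}-72\z_3-\tilde c(AbP).
\ee
Using Eq.~(\ref{c4}), the last line becomes
\be
c(AP^2)=3c(ANP)+\tfrac{554}{3}-192\z_3 .
\ee
This is exactly Eq.~(\ref{relII}), obtained here without the three-point function or the Bjorken sum rule.

\section{QED and QCD RGEs with several representations}
\label{sec:ex}

\subsection{QED with arbitrary charges}

For Dirac fermions of charges $Q_f$, let $\Sigma_k=\sum_fQ_f^k$. For example, three charged leptons and five quarks give $\Sigma_k=3+6(\frac23)^k+9(\frac13)^k$ for even $k$. All adjoint invariants vanish, while $S_k=\Sigma_{2k+2}$, $d_{00}=\Sigma_4^2$ and $d_{01}=\Sigma_4\Sigma_6$. Eq.~(\ref{main}) becomes
\begin{align}
-\beta_4^{\rm QED}={}&\Sigma_{10}\left(\tfrac{4157}{6}+128\z_3\right)+\Sigma_2\Sigma_8\left(356+\tfrac{1024}{3}\z_3-\tfrac{2720}{3}\z_5\right)\nonumber\\
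&+\Sigma_4\Sigma_6\left(-\tfrac{10666}{9}-\tfrac{4000}{3}\z_3+\tfrac{10880}{3}\z_5\right)+\Sigma_2^2\Sigma_6\left(\tfrac{356}{81}-\tfrac{704}{27}\z_3+\tfrac{64}{3}\z_4\right)\nonumber\\
&+\Sigma_2\Sigma_4^2\left(-\tfrac{22114}{81}+\tfrac{1856}{3}\z_3-160\z_4-\tfrac{1280}{3}\z_5\right)+\Sigma_2^3\Sigma_4\left(\tfrac{856}{243}+\tfrac{128}{27}\z_3\right).
\end{align}
For $\Sigma_k=n_f$ this reduces to the result of Ref.~\cite{BCKR}.

\subsection{QCD with a gluino}

For $SU(3)$ with $n_f$ quarks and one Majorana octet, $C_A=3$ and
\begin{align}
&S_k=\tfrac12\left(\tfrac43\right)^kn_f+\tfrac32\cdot3^k,\qquad d_{AA}=\tfrac{135}{8},\qquad d_{0A}=\tfrac{15}{16}n_f+\tfrac{135}{16},\qquad d_{1A}=\tfrac54n_f+\tfrac{405}{16},\nonumber\\
&d_{00}=\tfrac{5}{96}n_f^2+\tfrac{15}{16}n_f+\tfrac{135}{32},\qquad d_{01}=\tfrac{5}{72}n_f^2+\tfrac{65}{32}n_f+\tfrac{405}{32}.
\end{align}
Substituting in Eq.~(\ref{main}),
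\be
\beta_4\simeq92482.0-64324.9\,n_f+15193.0\,n_f^2-256.269\,n_f^3-1.84247\,n_f^4 .
\ee

\section{Summary}

Eq.~(\ref{main}) gives the 5-loop $\MSb$ $\beta$-function of a simple or $U(1)$ gauge theory with any vector-like fermion content, one order beyond what was available for this class of models. To apply it one needs only the multiplicities, Dynkin indices, Casimir invariants and quartic traces of the fermions. The derivation takes the multi-loop results of Refs.~\cite{HRUVV,BCKR,Zoller,Chet} as input and determines the three numbers that the single-representation $\beta$-function leaves open. For a product group it gives the part of each 5-loop coefficient that involves only that factor's own coupling. The complete mixed terms at this order, and the contributions of scalars and chiral fermions, are not obtained here.

\end{document}
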